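\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}

\newcommand{\KK}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\hit}{\leftharpoonup}

\title{Hopf algebras of dimension $2p^2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. Hilgemann and Ng showed that, over an algebraically
closed field of characteristic zero, every non-semisimple Hopf algebra of
dimension $2p^2$ is pointed or has a pointed dual. We give a short proof which
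requires neither the exact order of the antipode, nor extension theory, nor the
classification of Hopf algebras in any other dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Hopf algebras over an algebraically closed field $\KK$ of characteristic zero
are now classified whenever the dimension is a prime or a product of two
primes. Zhu treated prime dimension in \cite{Zhu94}. Dimension $p^2$, where the
Taft algebras appear, was settled by the work of Masuoka \cite{Mas96a},
Andruskiewitsch and Schneider \cite{AS98}, and Ng \cite{Ng02}. For distinct
primes $p$ and $q$, every Hopf algebra of dimension $pq$ is semisimple, and
hence a group algebra or the dual of one \cite{EG98}. The semisimplicity is due
to Ng \cite{Ng05} when $p=2$. After the partial results of
\cite{Ng04, EG04, Ng08}, it was recently obtained in general by Zhen, Liu and Yu
\cite{ZLY26}, and extended to finite tensor categories by Etingof and Nikshych
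\cite{EN26}.

In dimension $2p^2$, with $p$ an odd prime, the semisimple Hopf algebras were
determined by Masuoka \cite{Mas96b} and Natale \cite{Nat99}, and the pointed
ones by Andruskiewitsch and Natale \cite{AN01}. Up to duality there are no
others. Fukuda proved this for $p=3$ in \cite{Fuk08}, and the general statement
is the following theorem of Hilgemann and Ng \cite{HN09}.

\begin{mainthm}\label{t:main}
Let $p$ be an odd prime and $\KK$ an algebraically closed field of
characteristic zero. For every non-semisimple Hopf algebra $H$ over $\KK$ with
$\dim H=2p^2$, at least one of $H$ and $H^*$ is pointed.
\end{mainthm}

The proof in \cite{HN09}, which is the only earlier one known to us, has two
stages. The first shows that the antipode $S$ has order $2p$. It is a case
analysis on the orders of the distinguished group-like elements, and it uses
Radford biproducts and results from \cite{AS98, Ng02, Ng04, Ng05}. The second
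counts dimensions of projective covers and, in the hardest case, presents $H$ as
an extension of a Taft algebra. This depends on the classifications in
dimensions $p$, $2p$ and $p^2$, on the theory of cleft extensions, and on
results about coradicals from \cite{AS98, AN01}.

In this paper we give a shorter and more elementary proof. We keep the vanishing
traces and the dimension count used in \cite{HN09}, the latter going back to
\cite{EG04, Ng08}. The rest is replaced by three observations.
\begin{enumerate}
\item[(i)] A Nakayama automorphism has determinant $1$. This supplies all the
parity information for which \cite{Ng04, Ng05, HN09} construct alternating
forms.
\item[(ii)] The projective cover $P$ of the trivial module embeds, compatibly
with $S^2$, in \emph{every} eigenspace of $G(H^*)$ on $H$. To control $S^2$ on
$P$, it is therefore enough to control it on one eigenspace.
\item[(iii)] If $p$ divides $|G(H^*)|$ and $H^*$ is not pointed, then
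$|G(H^*)|=p$, while one can see directly that $2p$ divides $|G(H)|$. This cannot
happen to both $H$ and $H^*$, so there is no need to identify $H$.
\end{enumerate}

Section 1 states the classical results on which we rely, and proves (ii).
In Section 2 we combine (i) and (ii) to bound $\dim P$ from below. Section 3
establishes (iii) and Theorem \ref{t:main}.

All vector spaces, algebras and modules below are finite-dimensional over $\KK$,
and $H$-modules are left modules. Our general reference for Hopf algebras is
\cite{Mon93}.

\section{Notation and Preliminaries}

In this section, $H$ is any non-semisimple Hopf algebra over $\KK$, with
comultiplication $\Delta(h)=h_1\otimes h_2$, counit $\epsilon$ and antipode $S$.
We write $G(H)$ for its group of group-like elements, and we abbreviate
$G=G(H^*)$. For $f\in H^*$ and $h\in H$, put
$$
f\rightharpoonup h=h_1f(h_2),\qquad h\hit f=f(h_1)h_2\,.
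$$
Fix a left integral $\Lambda\in H$ and a right integral $\lambda\in H^*$ with
$\lambda(\Lambda)=1$. They determine the distinguished group-like elements
$\alpha\in G$ and $g\in G(H)$ through
$$
\Lambda h=\alpha(h)\Lambda,\qquad f\lambda=f(g)\lambda
\qquad (h\in H,\ f\in H^*).
$$
Apart from elementary properties of integrals and of modules over Hopf algebras
and Frobenius algebras, we use only the following classical results.

\begin{theorem}\label{t:classical}
With this notation, the following statements hold.
\begin{enumerate}
\item[\rm (a)] \cite{NZ89} $H^*$ is a free left $\KK[G]$-module. In particular
$|G(H^*)|$, and dually $|G(H)|$, divides $\dim H$.
\item[\rm (b)] \cite{Rad76}
$S^4(h)=g(\alpha\rightharpoonup h\hit\alpha^{-1})g^{-1}$ for $h\in H$. In
particular, $S^{4m}=\id_H$ whenever $g^m=1$ and $\alpha^m=\epsilon$.
\item[\rm (c)] \cite{Rad94} The bilinear form $(a,b)\mapsto\lambda(ab)$ on $H$ is
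non-degenerate, and $\lambda(ab)=\lambda\big(S^2(b\hit\alpha)\,a\big)$ for
$a,b\in H$.
\item[\rm (d)] \cite[Proposition 2(a)]{Rad94} For $a\in H$ and $f\in H^*$, the
operator $h\mapsto S^2(h\hit f)\,a$ on $H$ has trace $\lambda(a)f(\Lambda)$.
\item[\rm (e)] \cite{LR88} $H^*$ is also non-semisimple. Hence, by Maschke's
theorem, $\epsilon(\Lambda)=0$ and $\lambda(1)=0$. \qed
\end{enumerate}
\end{theorem}

Let $P(V)$ be the projective cover of an $H$-module $V$. For $\beta\in G$, let
$\KK_\beta$ be the $1$-dimensional $H$-module with character $\beta$, so that
$\KK=\KK_\epsilon$ is the trivial module. We also fix a non-zero \emph{right}
integral $t\in H$; by Maschke's theorem, $\epsilon(t)=0$. Our first lemma
collects known properties of $P(\KK)$ in a concrete form
(cf.\ \cite[Lemmas 1.1 and 1.3]{Ng08} and \cite{Rad94}).

\begin{lemma}\label{l:P}
There is an idempotent $e\in H$ with $S^2(e)=e$ and $\epsilon(e)=1$ such that
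$P=He$ is isomorphic to $P(\KK)$. The socle of $P$ is $\KK t$, and
$$
\Tr(S^2|_P)=0,\qquad S^2(t)=\alpha(g)^{-1}t\,.
$$
\end{lemma}

\begin{proof}
Let $J$ be the Jacobson radical of $H$, and $\bar e\in H/J$ the primitive
central idempotent belonging to the trivial module. Since
$\epsilon\circ S^2=\epsilon$, the automorphism of $H/J$ induced by $S^2$ fixes
$\bar e$. Averaging over the finite group $\langle S^2\rangle$ gives a preimage
$x\in H$ of $\bar e$ with $S^2(x)=x$. As $J$ is nilpotent, some polynomial $e$ in
$x$ is an idempotent lifting $\bar e$. Then $S^2(e)=e$, $\epsilon(e)=1$ and
$He\cong P(\KK)$.

The right integrals form the left ideal $\KK t$, and $t=te\in P$. An
indecomposable projective module over a Frobenius algebra has a simple socle, so
the socle of $P$ is $\KK t$.

The operator $h\mapsto S^2(h)e$ agrees with $S^2$ on $He$ and vanishes on
$H(1-e)$. By Theorem \ref{t:classical}(d) and (e),
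$\Tr(S^2|_P)=\lambda(e)\epsilon(\Lambda)=0$.

Finally, $S^2(t)$ is a right integral, so $S^2(t)=ct$ for some $c\in\KK$.
Theorem \ref{t:classical}(c) with $a=1$ and $b=t$ gives
$$
\lambda(t)=c\,\lambda(t\hit\alpha)=c\,(\alpha\lambda)(t)=c\,\alpha(g)\lambda(t).
$$
Since $tH=\KK t$, non-degeneracy implies $\lambda(t)\neq0$. Thus
$c=\alpha(g)^{-1}$.
\end{proof}

We keep the notation $P=He$ for the rest of the paper. The group $G$ acts on $H$
from the right by the algebra automorphisms $h\mapsto h\hit\beta$, which commute
with $S^2$. This action is the transpose of left multiplication on $H^*$, so $H$
is a free right $\KK[G]$-module by Theorem \ref{t:classical}(a). For a linear
character $\chi\colon G\to\KK^\times$, define
$$
f_\chi=\frac1{|G|}\sum_{\beta\in G}\chi(\beta)^{-1}\beta,
\qquad H_\chi=H\hit f_\chi\,.
$$
Then $h\mapsto h\hit f_\chi$ is a projection onto the $\chi$-eigenspace $H_\chi$,
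and it commutes with $S^2$. Part (a) of the next lemma is a variant of
\cite[Lemma 1.2]{HN09}. Part (b) is what allows us to bypass the order of $S$.

\begin{lemma}\label{l:embed}
Let $\chi$ be any linear character of $G$.
\begin{enumerate}
\item[\rm (a)] $\dim H_\chi=\dim H/|G|$ and $\Tr(S^2|_{H_\chi})=0$.
\item[\rm (b)] The linear map $P\to H_\chi$, $x\mapsto x\hit f_\chi$, is
injective and commutes with $S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The dimension is given by the freeness of $H$ over $\KK[G]$. By Theorem
\ref{t:classical}(d) and (e), the trace equals $\lambda(1)f_\chi(\Lambda)=0$.

(b) Let $\gamma\in G$ be the character of the $H$-module $\KK t$. For
$\beta\in G$, the image $P\hit\beta$ of $P$ under an algebra automorphism is a
left ideal with socle $\KK(t\hit\beta)$. We have
$$
h(t\hit\beta)=\big((h\hit\beta^{-1})t\big)\hit\beta
=(\beta^{-1}\gamma)(h)\,(t\hit\beta)\qquad (h\in H),
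$$
so these socles are pairwise non-isomorphic simple modules. Hence the addition
map $\bigoplus_{\beta\in G}(P\hit\beta)\to H$ is injective on the socle, and
therefore injective. If $x\in P$ and
$\sum_{\beta}\chi(\beta)^{-1}(x\hit\beta)=0$, it follows that every term is zero,
and so $x=0$.
\end{proof}

\section{The antipode on the projective cover}

\textbf{From now on, $p$ is an odd prime and $H$ is a non-semisimple Hopf algebra
of dimension $2p^2$.} These assumptions also hold for $H^*$, so each result below
may be applied to $H^*$ as well. Our aim in this section is the inequality
$\dim P\ge p$ of Corollary \ref{c:dimP}. We begin with a determinant, which takes
the place of the parity arguments of \cite{Ng04, Ng05} and
\cite[Lemma 2.2]{HN09}.

\begin{lemma}\label{l:det}
We have $\det(S^2)=(-1)^{\ord(\alpha)-1}=(-1)^{\ord(g)-1}$.
\end{lemma}

\begin{proof}
Choose a basis of $H$. Let $M$ be the Gram matrix of the form $\lambda(ab)$, and
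$N$ the matrix of $b\mapsto S^2(b\hit\alpha)$. Theorem \ref{t:classical}(c) says
that $M$ is invertible and $M^{\mathsf T}=N^{\mathsf T}M$. Hence $\det N=1$.

Let $m=\ord(\alpha)$. Since $H$ is free over $\KK[G]$, the map
$b\mapsto b\hit\alpha$ permutes a suitable basis of $H$ in $2p^2/m$ cycles of
length $m$. If $m$ is even, the number of cycles is odd. So for either parity of
$m$ this map has determinant $(-1)^{m-1}$, which proves the first equality.
Passing to $H^*$ replaces $S^2$ by its transpose and $\alpha$ by $g^{-1}$, and
this gives the second.
\end{proof}

Set
$$
\sigma=S^{2p^2}.
$$
The orders of $g$ and $\alpha$ divide $2p^2$, so $\sigma^4=\id_H$ by Theorem
\ref{t:classical}(b). Let $i\in\KK$ be a square root of $-1$. Given a linear
character $\chi$ of $G$, write $m_\zeta$ for the multiplicity of $\zeta$ as an
eigenvalue of $\sigma|_{H_\chi}$. Then
\begin{equation}\label{eq:trace}
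\Tr(\sigma|_{H_\chi})=(m_1-m_{-1})+(m_i-m_{-i})\,i\ \in\ p\,\ZZ[i]
\end{equation}
(cf.\ \cite[Lemma 2.6]{AS98} and \cite[Lemma 1.8]{HN09}). Indeed, the eigenvalues
$\xi_j$ of $S^2|_{H_\chi}$ are roots of unity, and their sum is zero by Lemma
\ref{l:embed}(a). Thus $\sum_j\xi_j^{p^2}\equiv(\sum_j\xi_j)^{p^2}=0$ modulo $p$
in the ring of algebraic integers. So $\Tr(\sigma|_{H_\chi})/p$ is an algebraic
integer in $\QQ(i)$, that is, an element of $\ZZ[i]$.

\begin{lemma}\label{l:nonzero}
There is a linear character $\chi$ of $G$ with $\Tr(\sigma|_{H_\chi})\neq0$.
Moreover, $\sigma^2=\id_H$ if $|G|$ is odd.
\end{lemma}

\begin{proof}
If $|G|$ is even, take any $\chi$. Then $\dim H_\chi=2p^2/|G|$ is odd, so we
cannot have both $m_1=m_{-1}$ and $m_i=m_{-i}$.

If $|G|$ is odd, then so is $\ord(\alpha)$. By Lemma \ref{l:det}, $\det\sigma=1$
and $\ord(g)$ is odd. Both orders now divide $p^2$, so $\sigma^2=\id_H$ by
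Theorem \ref{t:classical}(b). If $\Tr(\sigma)$ were zero, the eigenvalue $-1$ of
$\sigma$ would have the odd multiplicity $p^2$, contrary to $\det\sigma=1$. Hence
$\Tr(\sigma)\neq0$. As $|G|$ divides $p^2$, the group $G$ is abelian and
$H=\bigoplus_\chi H_\chi$. So $\sigma$ has non-zero trace on some $H_\chi$.
\end{proof}

\begin{proposition}\label{p:sigma}
\leavevmode
\begin{enumerate}
\item[\rm (a)] The prime $p$ divides $|G(H)|$ or $|G(H^*)|$.
\item[\rm (b)] If $p$ divides $|G(H^*)|$, then $\sigma|_P=\id_P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\chi$ as in Lemma \ref{l:nonzero}.

(a) Otherwise $g^2=1$ and $\alpha^2=\epsilon$, so $S^8=\id_H$. Since
$p^2\equiv1\pmod 4$, this gives $\sigma=S^2$. But $S^2$ has trace zero on
$H_\chi$ by Lemma \ref{l:embed}(a), contrary to the choice of $\chi$.

(b) Suppose first that $|G|$ is even. Then $\dim H_\chi\le p$, while by
\eqref{eq:trace} one of $m_1-m_{-1}$ and $m_i-m_{-i}$ is a non-zero multiple of
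$p$. Suppose next that $|G|$ is odd. Then $\sigma^2=\id_H$, and
$m_1+m_{-1}=\dim H_\chi$ is even and at most $2p$. So $m_1-m_{-1}$ is even, and by
\eqref{eq:trace} it is a non-zero multiple of $2p$.

In both cases some $m_\zeta$ is at least $\dim H_\chi$, which means that $\sigma$
is a scalar on $H_\chi$. By Lemma \ref{l:embed}(b), $\sigma$ is a scalar on $P$.
This scalar is $1$, because $\sigma(e)=e$.
\end{proof}

\begin{corollary}\label{c:dimP}
If $p$ divides $|G(H^*)|$, then $\dim P\ge p$. If in addition $\dim P=p$, then
$p$ divides $\ord(g)$.
\end{corollary}

\begin{proof}
Let $\omega$ be a primitive $p^2$-th root of unity. By Proposition
\ref{p:sigma}(b), every eigenvalue of $S^2|_P$ has the form $\omega^j$ with
$0\le j<p^2$. Let $n_j$ be the multiplicity of $\omega^j$. Since
$\Tr(S^2|_P)=0$, the minimal polynomial of $\omega$ over $\QQ$ divides
$\sum_j n_jX^j$, that is,
$$
\sum_j n_jX^j=q(X)\big(1+X^p+\dots+X^{(p-1)p}\big)\quad\text{with }\deg q<p\,.
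$$
Hence $n_0=n_p=\dots=n_{(p-1)p}$, and $\dim P\ge pn_0$. As $S^2(e)=e$, we have
$n_0\ge1$ and $\dim P\ge p$.

If $\dim P=p$, then $n_0=1$, so the only vectors of $P$ fixed by $S^2$ are the
multiples of $e$. The integral $t\in P$ is not among them, because
$\epsilon(t)=0$ and $\epsilon(e)=1$. Its eigenvalue $\alpha(g)^{-1}$ is therefore
a $p^2$-th root of unity different from $1$. Since $\alpha(g)^{\ord(g)}=1$, it
follows that $p$ divides $\ord(g)$.
\end{proof}

\section{Pointedness in dimension $2p^2$}

The Hopf algebra $H^*$ fails to be pointed exactly when $H$ has a simple module
$V$ with $\dim V>1$. We show that Corollary \ref{c:dimP} leaves room for at most
one such module, and that this module produces a group-like element of order $2$
in $H$.

For a simple $H$-module $V$, let $V^\vee$ be its left dual, and let $O(V)$ be the
set of isomorphism classes of the simple modules $V\otimes\KK_\beta$ with
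$\beta\in G$. Put
$$
A=\bigoplus_{\beta\in G}P(\KK_\beta),\qquad U_V=\bigoplus_{[W]\in O(V)}P(W)\,.
$$
Tensoring with $\KK_\beta$ is an equivalence which preserves dimensions. Hence
$\dim A=|G|\dim P$ and $\dim U_V=|O(V)|\dim P(V)$. The following estimate is the
counting argument of \cite{EG04} and \cite[Corollary 3.3]{Ng08}.

\begin{lemma}\label{l:count}
Let $V$ be a simple $H$-module with $\dim V>1$. Then $A$ is isomorphic to a
direct summand of $V^\vee\otimes U_V$, and
\begin{equation}\label{eq:count}
|G|\dim P\ \le\ |O(V)|\dim V\dim P(V)\ \le\ \dim H-|G|\dim P\,.
\end{equation}
If the second inequality is an equality, then $O(V)$ contains the class of every
simple module of dimension greater than $1$.
\end{lemma}

\begin{proof}
The module $V^\vee\otimes U_V$ is projective, and for each $\beta\in G$ we have
$$
\Hom_H(V^\vee\otimes U_V,\KK_\beta)\cong\Hom_H(U_V,V\otimes\KK_\beta)\neq0\,.
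$$
So each of the pairwise non-isomorphic modules $P(\KK_\beta)$ occurs among its
indecomposable summands. This proves the first assertion and the first
inequality. For the rest, use $\dim H=\sum_{[W]}\dim W\dim P(W)$, where the sum
runs over the classes of simple modules. The $1$-dimensional modules contribute
$|G|\dim P$, and the classes in $O(V)$ contribute the middle term of
\eqref{eq:count}.
\end{proof}

The next lemma leads to the same configuration of simple modules as
\cite[Lemma 3.4]{HN09}. We treat it by the standard passage from a grading of the
module category to a central group-like element.

\begin{lemma}\label{l:key}
Suppose that $p$ divides $|G(H^*)|$ and that $H^*$ is not pointed. Then
$|G(H^*)|=p$, and $2p$ divides $|G(H)|$.
\end{lemma}

\begin{proof}
Choose a simple $H$-module $V$ with $\dim V>1$. By Corollary \ref{c:dimP},
$|G|\dim P\ge p^2$, so all three terms of \eqref{eq:count} equal $p^2$. In
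particular $|G|=\dim P=p$, and the same corollary shows that $p$ divides
$|G(H)|$. It remains to find an element of order $2$ in $G(H)$.

From $|O(V)|\dim V\dim P(V)=p^2$ and $\dim P(V)\ge\dim V>1$, we get $|O(V)|=1$
and $\dim V=\dim P(V)=p$. Thus $V$ is projective and $U_V\cong V$. By Lemma
\ref{l:count}, $V^\vee\otimes V\cong A$, and $V$ is the only simple module of
dimension greater than $1$, up to isomorphism. Consequently $V^\vee\cong V$, and
\begin{equation}\label{eq:fusion}
V\otimes V\cong A,\qquad
\KK_\beta\otimes V\cong V\cong V\otimes\KK_\beta\quad(\beta\in G).
\end{equation}

Since $H$ is a Frobenius algebra, the simple projective module $V$ is also
injective, and so it forms a block by itself. Write $H=\End_\KK(V)\times B$
accordingly, and let $z=(-\id_V,1_B)$. This is a central element of order $2$,
which acts as $-1$ on $V$, and as $1$ on $A$ and on every $\KK_\beta$.

Consider $u=\Delta(z)(z\otimes z)\in H\otimes H$. As $z\otimes z$ is central,
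$u^2=1$. By \eqref{eq:fusion} and
$\KK_\beta\otimes\KK_{\beta'}\cong\KK_{\beta\beta'}$, the elements $\Delta(z)$ and
$z\otimes z$ act by the same sign on $X\otimes Y$ for all simple $H$-modules $X$
and $Y$. These tensor products are all the simple $H\otimes H$-modules, so $u-1$
lies in the Jacobson radical of $H\otimes H$. Then $u+1=2+(u-1)$ is invertible,
and $(u-1)(u+1)=0$ forces $u=1$. Therefore $\Delta(z)=z\otimes z$, and $z$ is an
element of order $2$ in $G(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that neither $H$ nor $H^*$ is pointed. By Proposition \ref{p:sigma}(a),
after interchanging $H$ and $H^*$ if necessary, $p$ divides $|G(H^*)|$. Lemma
\ref{l:key} shows that $2p$ divides $|G(H)|$. But then the same lemma applies to
$H^*$ and yields $|G(H)|=p$, a contradiction.
\end{proof}

\begin{thebibliography}{Mas96b}

\bibitem[AN01]{AN01}
N.~Andruskiewitsch and S.~Natale, \emph{Counting arguments for Hopf algebras of
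low dimension}, Tsukuba J. Math. \textbf{25} (2001), no.~1, 187--201.

\bibitem[AS98]{AS98}
N.~Andruskiewitsch and H.-J. Schneider, \emph{Hopf algebras of order $p^2$ and
braided Hopf algebras of order $p$}, J. Algebra \textbf{199} (1998), no.~2,
430--454.

\bibitem[EG98]{EG98}
P.~Etingof and S.~Gelaki, \emph{Semisimple Hopf algebras of dimension $pq$ are
trivial}, J. Algebra \textbf{210} (1998), no.~2, 664--669.

\bibitem[EG04]{EG04}
P.~Etingof and S.~Gelaki, \emph{On Hopf algebras of dimension $pq$}, J. Algebra
\textbf{277} (2004), no.~2, 668--674.

\bibitem[EN26]{EN26}
P.~Etingof and D.~Nikshych, \emph{Tensor categories of Frobenius--Perron
dimension $pq$}, preprint, arXiv:2612.48448.

\bibitem[Fuk08]{Fuk08}
D.~Fukuda, \emph{Classification of Hopf algebras of dimension 18}, Israel J.
Math. \textbf{168} (2008), 119--123.

\bibitem[HN09]{HN09}
M.~Hilgemann and S.-H. Ng, \emph{Hopf algebras of dimension $2p^2$}, J. London
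Math. Soc. (2) \textbf{80} (2009), no.~2, 295--310. Numbered references are to
arXiv:0809.0699.

\bibitem[LR88]{LR88}
R.~G. Larson and D.~E. Radford, \emph{Finite-dimensional cosemisimple Hopf
algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988),
no.~2, 267--289.

\bibitem[Mas96a]{Mas96a}
A.~Masuoka, \emph{The $p^n$ theorem for semisimple Hopf algebras}, Proc. Amer.
Math. Soc. \textbf{124} (1996), no.~3, 735--737.

\bibitem[Mas96b]{Mas96b}
A.~Masuoka, \emph{Some further classification results on semisimple Hopf
algebras}, Comm. Algebra \textbf{24} (1996), no.~1, 307--329.

\bibitem[Mon93]{Mon93}
S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional
Conference Series in Mathematics, vol.~82, Amer. Math. Soc., Providence, RI,
1993.

\bibitem[Nat99]{Nat99}
S.~Natale, \emph{On semisimple Hopf algebras of dimension $pq^2$}, J. Algebra
\textbf{221} (1999), no.~1, 242--278.

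\bibitem[Ng02]{Ng02}
S.-H. Ng, \emph{Non-semisimple Hopf algebras of dimension $p^2$}, J. Algebra
\textbf{255} (2002), no.~1, 182--197.

\bibitem[Ng04]{Ng04}
S.-H. Ng, \emph{Hopf algebras of dimension $pq$}, J. Algebra \textbf{276} (2004),
no.~1, 399--406.

\bibitem[Ng05]{Ng05}
S.-H. Ng, \emph{Hopf algebras of dimension $2p$}, Proc. Amer. Math. Soc.
\textbf{133} (2005), no.~8, 2237--2242.

\bibitem[Ng08]{Ng08}
S.-H. Ng, \emph{Hopf algebras of dimension $pq$, II}, J. Algebra \textbf{319}
(2008), no.~7, 2772--2788. Numbered references are to arXiv:0704.2428.

\bibitem[NZ89]{NZ89}
W.~D. Nichols and M.~B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J.
Math. \textbf{111} (1989), no.~2, 381--385.

\bibitem[Rad76]{Rad76}
D.~E. Radford, \emph{The order of the antipode of a finite dimensional Hopf
algebra is finite}, Amer. J. Math. \textbf{98} (1976), no.~2, 333--355.

\bibitem[Rad94]{Rad94}
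D.~E. Radford, \emph{The trace function and Hopf algebras}, J. Algebra
\textbf{163} (1994), no.~3, 583--622.

\bibitem[ZLY26]{ZLY26}
X.~Zhen, G.~Liu and J.~Yu, \emph{Hopf algebras of dimension $pq$ are trivial},
preprint, arXiv:2611.39864.

\bibitem[Zhu94]{Zhu94}
Y.~Zhu, \emph{Hopf algebras of prime dimension}, Internat. Math. Res. Notices
(1994), no.~1, 53--59.

\end{thebibliography}

\end{document}
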